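\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{PCC}{Pair Correlation Conjecture (PCC)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\title[Pair correlation and simple critical zeros]{Pair correlation and simple critical zeros of the Riemann zeta-function: a proof without $S(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldston, Lee, Schettler and Suriajaya showed in 2025, without the Riemann Hypothesis, that Montgomery's Pair Correlation Conjecture forces almost all zeros of the zeta-function to be simple and to lie on the critical line. Their argument rests on Fujii's theorem for the mean square of $S(t+U)-S(t)$, and through it on Selberg's zero-density theorem and his formula for $S(t)$ in terms of primes. We give a short proof which needs none of these results. A smoothed count of the zeros near height $t$ is read off from the quotient of two values of $\zeta(s)$, and this quotient is bounded by multiplying both values by the same mollifier. Only four textbook facts about the zeta-function and Dirichlet polynomials are quoted.
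\end{abstract}

\maketitle

\section{Introduction}

The Riemann Hypothesis (RH) is not assumed anywhere below. Montgomery's Pair Correlation Conjecture, recalled in Section \ref{secPCC}, is then a statement about the ordinates of the zeros alone. Goldston, Lee, Schettler and Suriajaya \cite{GLSS25a} discovered that it nevertheless determines the real part of almost every zero. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Goldston, Lee, Schettler and Suriajaya]\label{thm1}
Suppose that {\bf PCC} holds. Then, among the zeros of $\zeta(s)$ with ordinate in $(0,T]$, counted with multiplicity, the proportion which are both simple and on the critical line tends to $1$ as $T\to\infty$.
\end{theorem}

The proof in \cite{GLSS25a} follows Gallagher and Mueller \cite{GM78} in comparing {\bf PCC} with the variance of the number of zeros in a short interval. This comparison is elementary, and we keep it. The difficulty lies in the variance, for which \cite{GLSS25a} quotes a theorem of Fujii \cite{Fuj74} on $S(t)=\frac1\pi\arg\zeta(\frac12+it)$. That theorem is built on Selberg's unconditional formula for $S(t)$ and on his zero-density theorem \cite{Sel46}, and the authors of \cite{GLSS25a} remark that they know no easy proof of the formula.

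We replace all of this by a cruder variance bound, which is proved in full in Sections \ref{secProp1} and \ref{secProp2}. With a suitable weight, the error in counting the zeros near $t$ is usually close to $\frac1\pi\log|\zeta(s')/\zeta(s)|$, where $s$ and $s'$ are two points at height $t$. If $M(s)$ is a mollifier, then
\[
\frac{\zeta(s')}{\zeta(s)}=\frac{\zeta(s')M(s)}{\zeta(s)M(s)},
\]
and the denominator is usually near $1$. Since a logarithm is to be taken, a very wasteful bound for the numerator is enough. Thus we never approximate $\log\zeta(s)$ by a sum over primes, and we evaluate no moment of $\zeta(s)$ asymptotically.

The closest precedent is the proof of Selberg's central limit theorem by Radziwi\l\l\ and Soundararajan \cite{RS17}, where Hadamard's product and a mollified mean square also take the place of zero-density estimates. Maples and Rodgers \cite{MR14} studied smoothed counts of ordinates without RH, using the theorems of Fujii and Selberg. The method of \cite{GLSS25a} is carried to other settings in \cite{GLSS25b,Ngu26}. The recent unconditional proofs \cite{AF26,Lam26} that more than $2/3$ of the zeros are simple and critical use sums which involve the real parts of the zeros as well as the ordinates, and they play no part here.

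\section{Four classical facts}

We write $s=\sigma+it$, and $\rho=\beta+i\gamma$ for a non-trivial zero. In every sum the zeros are repeated according to multiplicity. The maps $\rho\mapsto\overline\rho$ and $\rho\mapsto1-\overline{\rho}=1-\beta+i\gamma$ permute the zeros. Throughout, $T$ is large, $N(T)$ is the number of zeros with $0<\gamma\le T$, and
\[
L:=\frac1{2\pi}\log T .
\]
Implied constants are absolute.

First, by the Riemann--von Mangoldt formula \cite[Theorems 9.2 and 9.4]{Tit86},
\begin{equation}\label{RvM}
N(T)\sim TL,\qquad N(t+1)-N(t)\ll\log(t+2)\quad(t\ge0).
\end{equation}
Second, Hadamard's product and Stirling's formula \cite[Chapter 12]{Dav00} give, for $\frac12\le\sigma\le\frac32$, $t\ge2$ and $\zeta(s)\neq0$,
\begin{equation}\label{Had}
\sum_\rho\Re\frac1{s-\rho}=\frac12\log t+\Re\frac{\zeta'}{\zeta}(s)+O(1),
\end{equation}
where the sum converges absolutely. Third, we have the approximate functional equation of Hardy and Littlewood \cite{HL23} (see also \cite[Chapter IV]{Tit86}): for $\frac12\le\sigma\le\frac32$ and $t=2\pi xy$ with $x,y\ge1$,
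\begin{equation}\label{AFE}
\zeta(s)=\sum_{m\le x}m^{-s}+\chi(s)\sum_{m\le y}m^{s-1}+O\big(x^{-\sigma}+t^{1/2-\sigma}y^{\sigma-1}\big).
\end{equation}
Here $\chi(s)\ll t^{1/2-\sigma}$ is the factor in $\zeta(s)=\chi(s)\zeta(1-s)$. Fourth, by the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK04}, for any complex numbers $a_n$,
\begin{equation}\label{MVT}
\int_0^{2T}\Big|\sum_{n\le T}a_nn^{-it}\Big|^2dt\ll T\sum_{n\le T}|a_n|^2 .
\end{equation}

\section{The Pair Correlation Conjecture}\label{secPCC}

For $\lambda>0$, let $\mathcal N(\lambda)$ be the number of pairs $\rho,\rho'$ with $0<\gamma,\gamma'\le T$ and $0<(\gamma'-\gamma)L\le\lambda$. Pairs with $\gamma=\gamma'$ are not counted. Montgomery's conjecture \cite{Mon73} is as follows.

\begin{PCC}
For each fixed $\lambda>0$,
\[
\lim_{T\to\infty}\frac{\mathcal N(\lambda)}{TL}=\int_0^\lambda\left(1-\Big(\frac{\sin\pi\alpha}{\pi\alpha}\Big)^2\right)d\alpha .
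\]
\end{PCC}

\begin{remark}
In \cite{GLSS25a} the convergence is taken to be uniform on compact subsets of $(0,\infty)$. We shall not need to use this.
\end{remark}

\section{The Second Moment for a Smoothed Count of Zeros}\label{secMoment}

Our weight is an average of Poisson kernels,
\[
\phi(u):=\frac1\pi\int_1^2\frac{x}{x^2+u^2}\,dx .
\]
It is positive and even, it decreases as $|u|$ grows, and its integral is $1$. With $U=\lambda/L$, we count the zeros near height $t$ by
\begin{equation}\label{X}
X_\lambda(t):=\sum_\rho\phi\Big(\frac{t-\gamma}{U}\Big)=\frac1\pi\int_U^{2U}\sum_\rho\frac{a}{a^2+(t-\gamma)^2}\,da .
\end{equation}
Note that $X_\lambda(t)$ increases with $\lambda$. For $\lambda\le L$ and $0\le t\le T$ we have, using \eqref{RvM}, the trivial bounds
\begin{equation}\label{trivial}
\phi(u/U)\ll\frac1{1+u^2},\qquad X_\lambda(t)\ll L .
\end{equation}
The following unconditional estimate takes the place of Fujii's theorem.

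\begin{prop}\label{prop1}
For $4\le\lambda\le L/2$,
\[
\int_0^T\big(X_\lambda(t)-\lambda\big)^2dt\ll T\log^2\lambda .
\]
\end{prop}

We deduce this in Section \ref{secProp1} from two mean square bounds, which are proved in Section \ref{secProp2}. For a function $F(s)$ we put $F_a(t):=F(\frac12+a+it)$, and for a function $G(t)$ we put
\[
\|G\|^2:=\frac1T\int_{T^{5/6}}^{2T}|G(t)|^2\,dt .
\]

\begin{prop}\label{prop2}
There is a Dirichlet polynomial $M(s)$, depending only on $T$, such that for $0\le a,b\le1$,
\[
\|\zeta_aM_b\|\ll(1+aL)^7(1+bL)^7\qquad\text{and}\qquad\|\zeta_aM_a-1\|^2\ll e^{-aL}.
\]
\end{prop}

\begin{remark}
Bounds like the second one go back to Selberg \cite{Sel46}, and are the starting point of his density theorem. Our proof avoids his formula for the twisted second moment of $\zeta(s)$.
\end{remark}

\section{An Unconditional Upper Bound for Pairs of Zeros}

Fix $\lambda\ge4$. Let $Y(t)$ be the part of the sum $X_\lambda(t)$ with $0<\gamma\le T$, and let $I(t)$ be the indicator function of $[0,T]$. By \eqref{RvM} and \eqref{trivial}, for all real $t$,
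\[
Y(t)-I(t)X_\lambda(t)\ll\frac{L}{1+\min(|t|,|t-T|)} .
\]
The square of this has integral $O(L^2)$, so Proposition \ref{prop1} gives $\int_{\mathbb R}(Y-\lambda I)^2\ll T\log^2\lambda$. Also $\int_{\mathbb R}Y=UN(T)\sim\lambda T$. Since $Y\ge0$ we have $Y^2\le(Y-\lambda I)^2+2\lambda Y-\lambda^2I$, and therefore
\[
\int_{\mathbb R}Y(t)^2\,dt\le\lambda^2T+O(T\log^2\lambda)+o(T).
\]
Expanding the square and dividing by $\lambda T=UTL$, we obtain
\begin{equation}\label{upper}
\limsup_{T\to\infty}\frac1{TL}\sum_{0<\gamma,\gamma'\le T}K\Big(\frac{\gamma'-\gamma}{U}\Big)\le\lambda+O\Big(\frac{\log^2\lambda}{\lambda}\Big),
\end{equation}
where
\[
K(u):=(\phi*\phi)(u)=\frac1\pi\int_1^2\!\!\int_1^2\frac{x+y}{(x+y)^2+u^2}\,dx\,dy .
\]
Like $\phi$, the function $K$ is smooth, positive, even and decreasing in $|u|$, with integral $1$.

\section{Horizontal multiplicity}

This step is taken from \cite{GLSS25a}, where its formulation is credited to Soundararajan. Let $H(\gamma)$ be the number of zeros with ordinate $\gamma$, counted with multiplicity. The number of pairs in \eqref{upper} with $\gamma=\gamma'$ is
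\[
N^\circledast(T):=\sum_{0<\gamma\le T}H(\gamma).
\]
If $\rho$ is a multiple zero, then $H(\gamma)\ge2$. The same is true if $\beta\ne\frac12$, because $1-\overline\rho$ is then another zero with ordinate $\gamma$. Hence
\begin{equation}\label{bad}
\sum_{\substack{0<\gamma\le T\\ \rho\text{ multiple or }\beta\ne1/2}}1\le\sum_{0<\gamma\le T}\big(H(\gamma)-1\big)=N^\circledast(T)-N(T).
\end{equation}

\section{Proof of Theorem \ref{thm1}}

Fix $\lambda\ge4$. On separating the pairs with $\gamma=\gamma'$, the sum in \eqref{upper} becomes
\[
K(0)N^\circledast(T)+2\int_0^\infty\mathcal N(\lambda u)\big(-K'(u)\big)\,du .
\]
The integrand is non-negative. By Fatou's lemma, {\bf PCC}, and an interchange of integrals,
\[
\liminf_{T\to\infty}\frac2{TL}\int_0^\infty\mathcal N(\lambda u)\big(-K'(u)\big)\,du
\ge\int_{\mathbb R}K\Big(\frac\alpha\lambda\Big)\left(1-\Big(\frac{\sin\pi\alpha}{\pi\alpha}\Big)^2\right)d\alpha\ge\lambda-K(0),
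\]
since $K\le K(0)$ and $\int_{\mathbb R}(\frac{\sin\pi\alpha}{\pi\alpha})^2d\alpha=1$. Comparing with \eqref{upper}, we find that
\[
\limsup_{T\to\infty}\frac{N^\circledast(T)}{TL}\le1+O\Big(\frac{\log^2\lambda}{\lambda}\Big).
\]
The left side does not depend on $\lambda$, so it is at most $1$. Thus the right side of \eqref{bad} is $o(N(T))$, which proves the theorem. \qed

\begin{remark}
Since $N^\circledast(T)\ge N(T)$, we have also recovered the stronger conclusion $N^\circledast(T)\sim TL$, called the Horizontal Multiplicity Hypothesis in \cite{GLSS25a}.
\end{remark}

\section{Proof of Proposition \ref{prop1}}\label{secProp1}

We borrow two devices from Selberg \cite{Sel46}: pairing $\rho$ with $1-\overline\rho$ in \eqref{Had}, and moving further from the critical line when $t$ is exceptional.

\begin{lemma}\label{lem1}
For $4\le\lambda\le L/2$, we have $X_\lambda(t)=\lambda+O(\log\lambda)$ for all $t\in[0,T]$ outside a set $\mathcal E(\lambda)\subset[0,T]$ of measure $O(T\lambda^{-3})$.
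\end{lemma}

\begin{proof}
Let $\mathcal E(\lambda)$ consist of those $t\in[0,T]$ for which at least one of the following fails:
\begin{enumerate}[label=(\roman*)]
\item $t\ge T/L^3$;
\item $|\zeta_a(t)M_b(t)|\le\lambda^{16}$ and $|\zeta_b(t)M_b(t)|\ge\frac12$ for all $a,b\in\{U,2U\}$;
\item $\lambda(\beta-\frac12)^2\le U^2+(t-\gamma)^2$ for every zero $\rho$.
\end{enumerate}

Suppose first that all three hold. Let $s=\frac12+a+it$ with $U\le a\le2U$. For a zero $\rho$, put $\delta=\beta-\frac12$ and $z=a+i(t-\gamma)$, so that $s-\rho=z-\delta$ and $s-(1-\overline\rho)=z+\delta$. By (iii), $\delta^2\le|z|^2/\lambda\le|z|^2/4$. Hence $s$ is not a zero, and
\[
\frac12\Re\Big(\frac1{z-\delta}+\frac1{z+\delta}\Big)=\frac{a(|z|^2-\delta^2)}{|z^2-\delta^2|^2}=\frac a{|z|^2}\cdot\frac{1-\delta^2/|z|^2}{|1-\delta^2/z^2|^2}.
\]
The last factor is positive, and both it and its reciprocal are $1+O(1/\lambda)$. We sum over $\rho$ and integrate over $a$. As all terms are positive, \eqref{X} and \eqref{Had} give
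\[
\pi X_\lambda(t)=\Big(1+O\Big(\frac1\lambda\Big)\Big)\left(\frac U2\log t+\log\Big|\frac{\zeta_{2U}(t)}{\zeta_U(t)}\Big|+O(1)\right).
\]
By (i), $\frac U2\log t=\pi\lambda+O(U\log L)$, and $U\log L=\lambda(\log L)/L\le\log\lambda$. By (ii), both $|\zeta_{2U}(t)/\zeta_U(t)|$ and its reciprocal are at most $2\lambda^{16}$. Therefore $X_\lambda(t)=\lambda+O(\log\lambda)$.

It remains to bound the measure of $\mathcal E(\lambda)$. Condition (i) excludes measure $T/L^3\le T\lambda^{-3}$, so we now take $T/L^3\le t\le T$. By Proposition \ref{prop2} and Chebyshev's inequality, (ii) excludes measure $\ll T\lambda^{28-32}+Te^{-\lambda}\ll T\lambda^{-3}$.

If (iii) fails at $t$, then by symmetry there is a zero $\rho=\frac12+\delta+i\gamma$ with $\delta>\sqrt\lambda/L\ge2/L$ and $|t-\gamma|<\delta\sqrt\lambda$. A point $\frac12+a+iy$ of the disc with centre $\rho$ and radius $1/L$ has $a\ge\delta/2\ge1/L$, and so
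\[
a_0:=\frac{\sqrt\lambda}{2L}\le a\le1,\qquad|y-t|\le3a\sqrt\lambda .
\]
The function $\zeta M-1$ is analytic on this disc and equals $-1$ at the centre, so the mean of $|\zeta M-1|^2$ over the disc is at least $1$. Consequently
\[
1\le L^2\int_{a_0}^1\int_{|y-t|\le3a\sqrt\lambda}|\zeta_a(y)M_a(y)-1|^2\,dy\,da .
\]
Here $T^{5/6}\le y\le2T$. Integrating over $t$ and using Proposition \ref{prop2}, we see that (iii) excludes measure
\[
\ll TL^2\int_{a_0}^1a\sqrt\lambda\,e^{-aL}\,da\ll T\lambda e^{-\sqrt\lambda/2}\ll T\lambda^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
The $t\notin\mathcal E(\lambda)$ contribute $O(T\log^2\lambda)$. Put $\lambda_j=2^j\lambda$, and let $J$ be the largest index with $\lambda_J\le L/2$. Given $t\in\mathcal E(\lambda)$, take the largest $j\le J$ with $t\in\mathcal E(\lambda_j)$. If $j<J$, then $X_\lambda(t)\le X_{\lambda_{j+1}}(t)\ll\lambda_j$ by Lemma \ref{lem1}. If $j=J$, then $X_\lambda(t)\ll L\ll\lambda_j$ by \eqref{trivial}. Hence $\mathcal E(\lambda)$ contributes
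\[
\ll\sum_{j=0}^J\lambda_j^2\cdot T\lambda_j^{-3}\ll T.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{secProp2}

Put $u_n:=\log n/\log T$. For a smooth function $f$ on $[0,\infty)$, let $[f]:=\max_{0\le j\le7}\sup_{u\ge0}|f^{(j)}(u)|$. We begin with a bound of Selberg sieve type, proved by the Fourier method familiar from work on smooth sieve weights; see for example \cite[Appendix D]{GT10}.

\begin{lemma}\label{lem2}
Let $f$ and $h$ be smooth on $[0,\infty)$ and vanish for $u\ge\frac23$ and for $u\ge\frac13$ respectively. Write
\[
D(s):=\sum_m\frac{f(u_m)}{m^s}\sum_d\frac{\mu(d)h(u_d)}{d^s}=\sum_{n\le T}\frac{c(n)}{n^s}.
\]
Then $\sum_n|c(n)|^2/n\ll[f]^2[h]^2$, and hence $\|D_0\|\ll[f][h]$ by \eqref{MVT}.
\end{lemma}

\begin{proof}
Continue $f$ to $u<0$ by its Taylor polynomial of degree $7$ at $0$, multiplied by a fixed smooth cutoff equal to $1$ near $0$. Then $e^uf(u)$ is a compactly supported $C^7$ function, and Fourier inversion gives
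\[
f(u_m)=\int_{\mathbb R}\tilde f(\xi)\,m^{-(1+i\xi)/\log T}d\xi,\qquad\tilde f(\xi)\ll[f](1+|\xi|)^{-7}.
\]
Treating $h$ in the same way, we get $c(n)=\iint\tilde f(\xi)\tilde h(\eta)\,c_{\xi,\eta}(n)\,d\xi\,d\eta$, where
\[
c_{\xi,\eta}(n)=n^{-(1+i\xi)/\log T}\prod_{p\mid n}(1-p^{i\tau}),\qquad\tau=\frac{\xi-\eta}{\log T}.
\]
Let $\kappa=1+2/\log T$. Since $|1-e^{ix}|^2\le\min(4,2|x|)\le5(1-e^{-|x|})$ for real $x$,
\[
\sum_{n=1}^\infty\frac{|c_{\xi,\eta}(n)|^2}n=\prod_p\Big(1+\frac{|1-p^{i\tau}|^2}{p^\kappa-1}\Big)\le\exp\Big(10\sum_p\frac{1-p^{-|\tau|}}{p^\kappa}\Big)\le\Big(\frac{\zeta(\kappa)}{\zeta(\kappa+|\tau|)}\Big)^{10}.
\]
This is $\ll(1+|\xi-\eta|)^{10}$, because $1\le(\sigma-1)\zeta(\sigma)\le\sigma$ for $\sigma>1$. By Minkowski's inequality,
\[
\Big(\sum_n\frac{|c(n)|^2}n\Big)^{1/2}\ll[f][h]\iint\frac{(1+|\xi-\eta|)^5}{(1+|\xi|)^7(1+|\eta|)^7}\,d\xi\,d\eta\ll[f][h].\qedhere
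\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Fix once and for all a smooth non-increasing function $g$ on $\mathbb R$ with $g(u)=1$ for $u\le\frac13$ and $g(u)=0$ for $u\ge\frac23$. Define
\[
A(s):=\sum_m\frac{g(u_m)}{m^s},\qquad M(s):=\sum_d\frac{\mu(d)g(2u_d)}{d^s},\qquad Q:=(1+aL)^7(1+bL)^7 .
\]
Take first $f(u)=g(u)$ and $h(u)=g(2u)$ in Lemma \ref{lem2}, so that $D=AM$. For $n\le T^{1/6}$ we have $c(n)=\sum_{d\mid n}\mu(d)$, which is $1$ if $n=1$ and $0$ otherwise. Hence, by \eqref{MVT},
\begin{equation}\label{AM1}
\|A_aM_a-1\|^2\ll\sum_{n>T^{1/6}}\frac{|c(n)|^2}{n^{1+2a}}\ll T^{-a/3}.
\end{equation}
Taking instead $f(u)=T^{-au}g(u)$ and $h(u)=T^{-bu}g(2u)$, we get
\begin{equation}\label{AM}
\|A_aM_b\|\ll Q .
\end{equation}

We now compare $\zeta$ with $A$. Let $s=\frac12+a+it$ with $T^{5/6}\le t\le2T$, and write $t/2\pi=T^\theta$, so that $0<\theta<1$. Apply \eqref{AFE} with $x=T^v$ and $y=T^{\theta-v}$, where $\frac13\le v\le\frac23$. The error term is $\ll x^{-1/2}+y^{-1/2}\ll T^{-1/12}$. Average over $v$ against the weight $w:=-g'$, which has integral $1$. The first sum in \eqref{AFE} becomes $A(s)$, while in the second the term $m^{s-1}$ receives the weight
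\[
\int_{-\infty}^{\theta-u_m}w(v)\,dv=\int_0^\theta w(v-u_m)\,dv .
\]
Taking the complex conjugate of the second sum and using $\chi(s)\ll T^{-5a/6}$, we obtain
\[
|\zeta(s)-A(s)|\ll\int_0^1\Big|\sum_m\frac{f_v(u_m)}{m^{1/2+it}}\Big|\,dv+T^{-1/12},\qquad f_v(u):=T^{a(u-5/6)}w(v-u).
\]
For $0\le v\le1$ the function $f_v$ is independent of $t$ and vanishes for $u\ge\frac23$, so that $[f_v]\ll(1+aL)^7T^{-a/6}$. Also $\|M_b\|^2\ll L$ by \eqref{MVT}. Minkowski's inequality and Lemma \ref{lem2}, with the same $h$ as in \eqref{AM}, now give
\begin{equation}\label{rest}
\|(\zeta_a-A_a)M_b\|\ll QT^{-a/6}+T^{-1/12}L^{1/2}.
\end{equation}
The first bound of the proposition follows from \eqref{AM} and \eqref{rest}. For the second, \eqref{AM1} and \eqref{rest} yield
\[
\|\zeta_aM_a-1\|\ll(1+aL)^{14}T^{-a/6}+T^{-1/12}L^{1/2}\ll T^{-a/(4\pi)}=e^{-aL/2},
\]
since $4\pi>12$ and $0\le a\le1$.
\end{proof}

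\end{document}
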